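\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{intheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\Mirr}{\overline{\mathcal M}^{\mathsf{irr}}}
\newcommand{\Mptst}{\mathbb M^{\mathsf{st}}}
\newcommand{\Dirr}{\Delta_{\mathsf{irr}}}
\newcommand{\M}{\mathsf M}
\newcommand{\J}{\mathsf J}
\newcommand{\D}{\mathsf D}
\newcommand{\gl}{\mathsf{gl}}
\newcommand{\fgt}{\mathsf{fgt}}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Mcal}{\mathcal M}
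\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ul}[1]{\underline{#1}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\LogCH}{LogCH}
\DeclareMathOperator{\LogDR}{LogDR}
\DeclareMathOperator{\LLogDR}{\mathbb{L}ogDR}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}

\title[Log gluing and the DR cycle via compact type]{Logarithmic gluing and the double ramification cycle via curves of compact type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Holmes and Spelier showed that stable log pointed curves admit logarithmic gluing maps, and that the logarithmic double ramification cycle is a partial logarithmic cohomological field theory. We give short proofs of both theorems. The main point is that the cycle is already defined for the log structure coming from the non-separating nodes alone, which allows the axioms to be checked on curves with at most one node.
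\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
A cohomological field theory (CohFT) is a system of classes on the stacks $\Mbar_{g,n}$ with prescribed pullbacks along the separating and non-separating gluing maps
\begin{equation}\label{eq:classical}
\Mbar_{g_1,n_1+1}\times\Mbar_{g_2,n_2+1}\to\Mbar_{g_1+g_2,n_1+n_2},
\qquad
\Mbar_{g-1,n+2}\to\Mbar_{g,n}.
\end{equation}
A \emph{partial} CohFT is subject to no condition at the second map. The double ramification cycles are an example \cite{BR21}.

These cycles lift to classes $\LogDR_g(\ul a)$ in the log Chow ring of $\Mbar_{g,n}$ \cite{Hol21,HPS19}. For the lifts even the statement of the gluing axiom is a problem: the maps \eqref{eq:classical} land in the boundary, so they are not log maps and do not act on log Chow rings. Holmes and Spelier \cite{HS23} solved this problem in two theorems, and our purpose is to give simpler proofs of both.

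\subsection{Gluing maps for log pointed curves}
A \emph{log pointed} curve is a marked log curve in which each marking has been lifted to a section in the category of log schemes. Let $\Mptst_{g,n}$ be the stack of the stable ones.

\begin{intheorem}[\cite{HS23}]\label{inthm:gluing}
An algebraic stack with log structure represents $\Mptst_{g,n}$. Forgetting the lifts gives a log map $\pi\colon\Mptst_{g,n}\to\Mbar_{g,n}$ whose underlying map of algebraic stacks is an isomorphism. The classical maps \eqref{eq:classical} lift to log maps
\[
\gl\colon\Mptst_{g_1,n_1+1}\times\Mptst_{g_2,n_2+1}\to\Mptst_{g_1+g_2,n_1+n_2},
\qquad
\gl\colon\Mptst_{g-1,n+2}\to\Mptst_{g,n}.
\]
\end{intheorem}

The proof consists of computing the log structure on a branch of a normal crossings divisor (Lemma~\ref{lem:branch}). We apply the answer once to a marking in the universal curve, and once to a boundary divisor of $\Mbar_{g,n}$.

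\subsection{Splitting the log double ramification cycle}
For $\ul a\in\Z^n$ set $\LLogDR_g(\ul a)=\pi^*\LogDR_g(\ul a)\in\LogCH(\Mptst_{g,n})$ if $\sum_i a_i=0$, and $\LLogDR_g(\ul a)=0$ otherwise.

\begin{intheorem}[\cite{HS23}; Theorem~\ref{thm:cohft} below]\label{inthm:dr}
Over a field of any characteristic, the classes $\LLogDR_g(\ul a)$, for $2g-2+n>0$, form a partial log CohFT with unit.
\end{intheorem}

Our proof takes place on a stack with \emph{less} log structure than $\Mbar_{g,n}$. Let $\Mirr_{g,n}$ carry only the log structure of the divisor $\Dirr$ of curves with a non-separating node. Its interior is the locus of curves of compact type. The classical separating gluing map preserves this locus, so it is a log map between these stacks, all of which are smooth and log smooth. There are then three steps.
\begin{enumerate}
\item Suppose a rational section of a smooth group scheme acquires a closed graph after a log blowup. Restricting the graph to the zero section gives a log Chow class, which is compatible with pullbacks and products (Lemma~\ref{lem:formal}).
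\item The Abel--Jacobi section acquires a closed graph on a log blowup of $\Mirr_{g,n}$, and its class pulls back to $\LogDR_g(\ul a)$ (Proposition~\ref{prop:closed} and Corollary~\ref{cor:logdr}). Separating nodes play no role here because they lie on no cycle of the dual graph.
\item The axioms thus reduce to equalities of rational sections, which can be checked at a general point.
\end{enumerate}
The argument gives slightly more than Theorem~\ref{inthm:dr}. The axioms hold already on the $\Mirr_{g,n}$, and on the $\Mptst_{g,n}$ they hold for \emph{every} log lift of the classical maps, in particular for the lifts constructed in \cite{HS23}.

\subsection{Comparison to the original proofs}
In \cite{HS23}, algebraicity is proved through the theory of minimal objects. Gluing is a pushout of \emph{pierced} curves, whose log structures are not finitely generated. For Theorem~\ref{inthm:dr}, the authors glue maps to log and tropical lines, lift the gluing maps to the Marcus--Wise stacks $\mathsf{Div}$, invoke the properness theorem of \cite{MW20}, construct smooth subdivisions compatible with gluing, and compare virtual classes.

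None of these steps occurs below. We rely on standard facts about stable curves and their Jacobians, toric resolution, and intersection theory on smooth Deligne--Mumford stacks. About $\LogDR$ we use only its definition. We do not reprove the universal property of the glued curve \cite[\S5.3]{HS23}, which is part of neither theorem. It is a statement about pierced curves, and these remain the basis of the later splitting formulas in \cite{Spe25,HHS26}.

\subsection{Comparison to other earlier work}
Adding the tangent lines at the markings to the log structure, and gluing by taking their tensor product, is Vaintrob's construction of framed curves \cite{Vai19,Vai21}; see also \cite[\S8]{BDPW23} and \cite{DPP24}. Holmes and Spelier note that their stack has this description. For Theorem~\ref{inthm:gluing} our contribution is only to read the description off the moduli problem directly, so that it can serve as the proof.

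Restricting the closure of the Abel--Jacobi section to the zero section is an idea from \cite{Hol21,HKP18}. The bounded slopes and the condition on cycles in Proposition~\ref{prop:closed} are adapted from \cite{Hol21,MW20}, and Lemma~\ref{lem:formal}(3) is close to the multiplicativity lemma of \cite[\S3]{HPS19}. The log Chow ring relative to $\Dirr$ alone appears in the study of $\lambda_g$ in \cite{MPS23}. What we add is the observation that, in this ring, the partial CohFT axioms follow formally from the geometry of compact type curves.

\section{Conventions}\label{sec:conventions}
All log structures are fine and saturated, with structure map $\alpha\colon\M_X\to\Ocal_X$, and $\ul X$ is the stack underlying $X$. In Sections~\ref{sec:pointed} and~\ref{sec:gluing} the base is $\Z$ or a field. Theorem~\ref{inthm:gluing} over any base log scheme follows from the case of $\Z$ by base change. Whenever Chow rings appear, the base is a field with trivial log structure and coefficients are rational.

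\subsection{Pairs}
A \emph{pair} is a smooth connected Deligne--Mumford stack $X$ of finite type with a (relative) normal crossings divisor, called its boundary. The complement of the boundary is the \emph{interior}. We give $X$ the log structure $\M_X\subset\Ocal_X$ of functions invertible on the interior. A map of underlying stacks between pairs is a log map, in a unique way, as soon as it sends interior to interior.

Let $B$ and $X$ be pairs. We call $i\colon\ul B\to\ul X$ a \emph{branch} if, \'etale locally on source and target, it is the inclusion of one smooth component of the boundary of $X$, and the other components cut out the boundary of $B$.

\subsection{Stable curves}
We use the following standard facts. Write $\Psi_i$ for the cotangent line bundle at the $i$th marking.
\begin{enumerate}
\item[(C1)] The pair $\Mbar_{g,n}$, with boundary the singular curves, represents stable $n$-marked log curves of genus $g$; here the markings are sections of underlying schemes, which make up the non-vertical locus. The universal log curve $\Ccal_{g,n}$ is the pair $\Mbar_{g,n+1}$, and the $i$th marking is a branch with conormal bundle $\Psi_i$ \cite{Kat00,Knu83}.
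\item[(C2)] \'Etale locally, a node of the universal curve has an equation $xx'=t$. As the node varies, the \emph{smoothing parameters} $t$ are equations for the local components of the boundary. Each map in \eqref{eq:classical} is a branch with conormal bundle $\Psi'\otimes\Psi''$, the product of the cotangent lines at the glued markings \cite{DM69,Knu83}.
\item[(C3)] The line bundles of degree $0$ on every component of every fibre form an open subgroup $\J_{g,n}$ of the relative Picard space. It is smooth, separated and of finite type over $\Mbar_{g,n}$, of relative dimension $g$. Pullback of line bundles identifies $\J_{g,n+1}$ with the pullback of $\J_{g,n}$. It also identifies the pullback of $\J_{g,n}$ along a separating gluing map with $\J_{g_1,n_1+1}\times\J_{g_2,n_2+1}$. See \cite[\S\S9.2, 9.4]{BLR90}; both identifications can be checked on fibres.
\end{enumerate}

\subsection{Log Chow rings}
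For a finite type algebraic stack $X$ with log structure, $\LogCH(X)$ is the colimit of the operational Chow rings of its log modifications \cite[\S2.3]{HS23}. Base change makes it a contravariant functor, and we put $x\boxtimes y=\pr_1^*x\cdot\pr_2^*y$. For $\Mptst_{g,n}$ we need nothing beyond this functoriality.

If $X$ is a pair, its log blowups are integral and birational to $X$. By toric resolution, any finitely many log modifications are dominated by one smooth log blowup (\cite{Niz06}; see \cite[\S3.2]{HSc22} for stacks). Operational and ordinary Chow rings agree on smooth Deligne--Mumford stacks \cite{Vis89}, \cite[Theorem~C.6]{BS22}. So $\LogCH(X)$ is the colimit of the rings $\CH^*(Y)$ over the smooth log blowups $Y\to X$.

\section{The stack of log pointed curves}\label{sec:pointed}

\begin{definition}[{\cite[Definition~3.1]{HS23}}]
An object of $\Mptst_{g,n}$ over a log scheme $S$ is a stable $n$-marked log curve $C/S$ of genus $g$, together with sections $p_1,\dots,p_n\colon S\to C$ of log schemes lying over the markings. The map $\pi$ retains only the marked log curve.
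\end{definition}

\subsection{Adjoining a line bundle to a log structure}

\begin{definition}
Let $X$ be an algebraic stack with log structure and $L$ a line bundle on it. We write $X\langle L\rangle$ for $\ul X$ with the log structure
\[
\coprod_{r\ge0}\M_X\times^{\Ocal_X^\times}(L^{\otimes r})^\times,
\]
where $\alpha$ is unchanged for $r=0$ and is zero for $r>0$. Thus, given a local generator $\lambda$ of $L$, every germ is uniquely of the form $m\lambda^r$ with $m\in\M_X$, and $\alpha(\lambda)=0$.
\end{definition}

The construction commutes with strict pullback. Iterating it gives a log stack $X\langle L_1,\dots,L_n\rangle$, which is the fibre product of the $X\langle L_i\rangle$ over $X$. Its underlying stack is still $\ul X$.

\begin{lemma}\label{lem:branch}
If $i\colon\ul B\to\ul X$ is a branch with conormal bundle $L$, then $(\ul B,i^*\M_X)\cong B\langle L\rangle$ canonically.
\end{lemma}
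\begin{proof}
Choose local equations $t,t_1,\dots,t_s$ for the components of the boundary of $X$, with $B=\{t=0\}$. Let $dt$ be the class of $t$ in $L=(t)/(t^2)$. A germ of $\M_X$ is uniquely $ft^r$, where $f$ is a unit times a monomial in $t_1,\dots,t_s$. Send it to $f|_B\cdot(dt)^r$.

Replacing $t$ by $ut$, for a unit $u$, replaces $f$ by $u^{-r}f$ and $dt$ by $u|_B\,dt$. So the map is independent of choices and is defined globally. It commutes with $\alpha$ and is bijective on characteristic monoids, hence is an isomorphism of log structures.
\end{proof}

\subsection{Representability}

\begin{proposition}\label{prop:rep}
We have $\Mptst_{g,n}\cong\Mbar_{g,n}\langle\Psi_1,\dots,\Psi_n\rangle$ over $\Mbar_{g,n}$.
\end{proposition}
\begin{proof}
Let $P_i\subset\Ccal_{g,n}$ be the $i$th marking, with the log structure restricted from $\Ccal_{g,n}$. A log section of the curve classified by $S\to\Mbar_{g,n}$ is a lift of this map to $\Ccal_{g,n}$. Since $P_i\to\Ccal_{g,n}$ is a strict closed immersion, the section lies over the $i$th marking exactly when the lift factors through $P_i$. Hence
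\begin{equation}\label{eq:product}
\Mptst_{g,n}=P_1\times_{\Mbar_{g,n}}\dots\times_{\Mbar_{g,n}}P_n.
\end{equation}
By (C1) and Lemma~\ref{lem:branch}, $P_i\cong\Mbar_{g,n}\langle\Psi_i\rangle$. This is an isomorphism over $\Mbar_{g,n}$, because a germ pulled back from the base has $r=0$ and restricts to itself along the marking.
\end{proof}

\subsection{The forgetful map}
The map $\Mbar_{g,n+1}\to\Mbar_{g,n}$ and the contraction $\Ccal_{g,n+1}\to\Ccal_{g,n}$ above it preserve interiors, so they are log maps. The contraction sends $P_i$ into $P_i$ for $i\le n$. By \eqref{eq:product} we obtain a log lift
\[
\fgt\colon\Mptst_{g,n+1}\to\Mptst_{g,n}
\]
of the classical forgetful map. The group $S_n$ acts on $\Mptst_{g,n}$ by relabelling the sections.

\section{Logarithmic gluing maps}\label{sec:gluing}

\begin{proof}[Proof of Theorem~\ref{inthm:gluing}]
Proposition~\ref{prop:rep} gives the first two assertions. For the third, let $B$ be the pair which is the source of one of the maps \eqref{eq:classical}, and write $\xi\colon\ul B\to\ul{\Mbar}_{g,n}$ for that map. By Proposition~\ref{prop:rep}, the source of the required map $\gl$ is
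\[
B\langle\Psi',\Psi'',\Psi_1,\dots,\Psi_n\rangle.
\]
By (C2), Lemma~\ref{lem:branch} and the equalities $\xi^*\Psi_i=\Psi_i$, the map $\xi$ underlies a strict log map
\[
B\langle\Psi'\otimes\Psi'',\Psi_1,\dots,\Psi_n\rangle\to\Mptst_{g,n}.
\]
So it is enough to give a map $B\langle\Psi',\Psi''\rangle\to B\langle\Psi'\otimes\Psi''\rangle$ over $B$. For local generators $\lambda'$ of $\Psi'$ and $\lambda''$ of $\Psi''$, define it on monoids by
\begin{equation}\label{eq:mult}
\lambda'\otimes\lambda''\longmapsto\lambda'\lambda''.
\end{equation}
Both sides are killed by $\alpha$, and they scale in the same way when the generators are changed. So \eqref{eq:mult} is a globally defined map of log structures.
\end{proof}

\begin{remark}
The class in the characteristic monoid of a generator of $\Psi_i$ is the \emph{length} of the $i$th leg. So \eqref{eq:mult} gives the new node the sum of the lengths of the two glued legs, as in \cite[\S5.2]{HS23}.
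\end{remark}

The next lemma is the reason why Theorem~\ref{inthm:dr} does not depend on the choice of lift.

\begin{lemma}\label{lem:rigid}
Let $B$ and $X$ be pairs and let $T=B\langle L_1,\dots,L_r\rangle$. Suppose $f\colon\ul B\to\ul X$ sends a dense open substack into the interior of $X$. Then at most one log map $T\to X$ lies over $f$.
\end{lemma}
\begin{proof}
A germ $m\in\M_X$ is a function invertible on the interior, so $f^*m\ne0$. Any lift sends $m$ to a germ $m'\in\M_T$ with $\alpha(m')=f^*m$. Then $m'$ involves no generator of any $L_j$. So it lies in $\M_B\subset\Ocal_B$, and equals $f^*m$.
\end{proof}

\section{Rational sections and the DR cycle}\label{sec:dr}

\subsection{The class of a rational section}
Let $X$ be a pair. Let $G\to X$ be a smooth separated group scheme of finite type and relative dimension $g$, with zero section $e$. Let $\sigma$ be a rational section of $G$.

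\begin{definition}
Let $Y\to X$ be a smooth log blowup, and $U\subset Y$ the largest open substack on which $\sigma$ is defined. We say that $Y$ is \emph{adapted} to $\sigma$ if the graph $\Gamma=\sigma(U)$ is closed in $G_Y$. In that case we put
\[
[\sigma]=e^*[\Gamma]\in\CH^g(Y),
\]
and regard it as an element of $\LogCH^g(X)$.
\end{definition}

To see that $Y$ is adapted, it suffices to find some dense open $U'\subset U$ with $\sigma(U')$ closed in $G_Y$. Indeed $\sigma(U')$ is then closed and dense in $\sigma(U)$, so $U'=U$.

\begin{lemma}\label{lem:formal}
Suppose that $\sigma$ has an adapted blowup.
\begin{enumerate}
\item Every smooth log blowup dominating an adapted one is adapted, and $[\sigma]$ is independent of the adapted blowup.
\item Let $f\colon X'\to X$ be a log map of pairs whose image meets the domain of definition of $\sigma$. Then $f^*\sigma$ has an adapted blowup, and $[f^*\sigma]=f^*[\sigma]$.
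\item Let $\tau$ be a rational section of another such group scheme $H\to X$, also with an adapted blowup. Then the rational section $(\sigma,\tau)$ of $G\times_XH$ has one too, and $[(\sigma,\tau)]=[\sigma]\cdot[\tau]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f$ be as in (2) and let $Y$ be adapted to $\sigma$. Take any smooth log blowup $Y'\to X'$ on which $f$ lifts to a map $\tilde f\colon Y'\to Y$, and let $F\colon G_{Y'}\to G_Y$ be the induced map. The section $f^*\sigma$ is defined on the dense open $\tilde f^{-1}(U)$. Its graph $\Gamma'$ over this open is the scheme-theoretic preimage $F^{-1}(\Gamma)$, which is closed. So $Y'$ is adapted.

Both $\Gamma$ and $\Gamma'$ are smooth of codimension $g$ in smooth stacks, so $F^*[\Gamma]=[\Gamma']$. Since $F\circ e=e\circ\tilde f$, we get $e^*[\Gamma']=\tilde f^*e^*[\Gamma]$. Taking $f$ to be the identity proves (1), and then the general case proves (2).

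For (3), use (1) to choose $Y$ adapted to both sections, with graphs $\Gamma_\sigma$ and $\Gamma_\tau$. Over the intersection of their domains, the graph of $(\sigma,\tau)$ is the scheme-theoretic intersection $\pr_1^{-1}\Gamma_\sigma\cap\pr_2^{-1}\Gamma_\tau$. This is closed, and smooth of the expected codimension. Its class is therefore $\pr_1^*[\Gamma_\sigma]\cdot\pr_2^*[\Gamma_\tau]$. Now restrict to the zero section.
\end{proof}

\subsection{The Abel--Jacobi section}
Fix $\ul a\in\Z^n$ with sum zero. The line bundle $\Ocal(\sum_i a_ip_i)$ on smooth curves defines a rational section $\sigma_{\ul a}$ of $\J=\J_{g,n}$. Let $\Mirr_{g,n}$ be the pair with underlying stack $\ul{\Mbar}_{g,n}$ and boundary $\Dirr$. The local components of $\Dirr$ are cut out by the smoothing parameters of the non-separating nodes.

\begin{proposition}\label{prop:closed}
Some smooth log blowup of $\Mirr_{g,n}$ is adapted to $\sigma_{\ul a}$.
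\end{proposition}
\begin{proof}
\emph{Step 1: the blowup.} Put $d=\sum_i|a_i|$ and $N=3g-3+n$. \'Etale locally, list the smoothing parameters of the non-separating nodes, and pad the list with $1$'s to get $t_1,\dots,t_N$. In multi-index notation, consider the product of ideals
\[
\prod_{c,c'\in\{0,\dots,d\}^N}(t^c,t^{c'}).
\]
It does not change when the $t_j$ are permuted or multiplied by units, so it defines a global monoid ideal on $\Mirr_{g,n}$. Let $Y$ be a smooth log blowup on which it becomes invertible. Then every factor is invertible on $Y$. An invertible ideal of a local ring is generated by one member of any generating set. So each strictly henselian local ring $A$ of $Y$ has the following property.
\begin{itemize}
\item[($*$)] If $\mu$ is a Laurent monomial in the smoothing parameters of the non-separating nodes, with all exponents in $[-d,d]$, then $\mu\in A$ or $\mu^{-1}\in A$.
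\end{itemize}

\emph{Step 2: a twist over a valuation ring.} Let $U\subset Y$ be the domain of $\sigma_{\ul a}$ and $\Gamma$ its graph. Let $z$ be a point in the closure of $\Gamma$, with image $y\in Y$. As $\J$ is separated, $\Gamma$ is closed in $\J_U$. So it suffices to show that $y\in U$.

Choose a strictly henselian discrete valuation ring $R$, with uniformiser $\varpi$, and a map $\Spec R\to\J_Y$ sending the closed point to $z$ and the generic point to that of $\Gamma$. Let $A$ be the strictly henselian local ring of $Y$ at $y$, and $K$ its fraction field. We obtain an injective local homomorphism $A\to R$, and hence a valuation $\ord$ on $K$. An element of $A$ is a unit exactly when its valuation is $0$.

Write $C_A$ and $C_R$ for the pullbacks of the universal curve. As $R$ is strictly henselian, our $R$-point of $\J$ is represented by a line bundle on $C_R$. It has multidegree zero and is generically $\Ocal(\sum a_ip_i)$. It therefore has the form $\Ocal(\sum a_ip_i+V)$, for a Cartier divisor $V$ supported on the closed fibre. For a vertex $v$ of the dual graph, let $\beta_v$ be the multiplicity of $V$ along the corresponding component. After subtracting a multiple of the fibre, we may assume $\beta_{v_0}=0$ for some $v_0$.

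\emph{Step 3: the slopes are bounded.} Let $h\colon v\to v'$ be an oriented edge, with reverse $\bar h$. Write the corresponding node of $C_A$ as $x_hx_{\bar h}=t_h$, where $x_h$ restricts to a coordinate on the side of $v$. On $C_R$, each side of the node has order $\ord t_h$ in the local class group. Since $V$ is Cartier, it follows that
\begin{equation}\label{eq:slope}
\beta_{v'}-\beta_v=w_h\ord t_h
\end{equation}
for an integer $w_h=-w_{\bar h}$, and $\varpi^{\beta_v}x_h^{w_h}$ is a local equation for $V$ at the node. The degree of $\Ocal(V)$ on $v$ is then the sum of the $w_h$ over the oriented edges starting at $v$. So multidegree zero means that
\[
\sum_{h\text{ starting at }v}w_h=-\sum_{p_i\text{ on }v}a_i\qquad\text{for all }v.
\]
Sum these equations over a set $W=\{v:\beta_v\le b\}$. The edges inside $W$ cancel, and the edges leaving $W$ have $w_h>0$, so each of the latter has $w_h\le d$. Every edge with $w_h>0$ leaves such a set. Hence $|w_h|\le d$ for all $h$.

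\emph{Step 4: the twist is defined over $A$.} For a simple oriented cycle $\gamma$ in the graph, put $\mu_\gamma=\prod_{h\in\gamma}t_h^{w_h}$. By \eqref{eq:slope}, $\ord\mu_\gamma=0$. The edges of a cycle are non-separating, so by Step 3 we may apply ($*$). Thus one of $\mu_\gamma^{\pm1}$ is an element of $A$ of valuation $0$, and so $\mu_\gamma\in A^\times$.

Consequently, the product of the $t_h^{w_h}$ along a path from $v_0$ to $v$ is an element $f_v\in K^\times/A^\times$ independent of the path. It has valuation $\beta_v$. Along the closed fibre of $C_A$, take the local equations
\[
\begin{array}{ll}
f_v&\text{at smooth points on the component }v,\\[2pt]
f_vx_h^{w_h}=f_{v'}x_{\bar h}^{w_{\bar h}}&\text{at the node }h\colon v\to v'.
\end{array}
\]
They agree up to units, so they give a section along the closed fibre of the \'etale sheaf of Cartier divisors. On a proper scheme over a henselian local ring, sections of an \'etale sheaf extend uniquely from the closed fibre \cite[Exp.~XII, 5.1(i)]{SGA4}. We obtain a Cartier divisor $V_A$ on $C_A$.

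Every point of $C_A$ specialises to the closed fibre, so the local equations show that $V_A$ is zero on the generic fibre and pulls back to $V$ on $C_R$. Thus $\Ocal(\sum a_ip_i+V_A)$ has multidegree zero on the closed fibre. It therefore defines an $A$-point of $\J$, which extends $\sigma_{\ul a}$. This extension spreads out to an \'etale neighbourhood of $y$, and descends because it is unique. So $y\in U$.
\end{proof}

\begin{definition}
Put $\D_g(\ul a)=[\sigma_{\ul a}]\in\LogCH^g(\Mirr_{g,n})$ if $\sum_i a_i=0$, and $\D_g(\ul a)=0$ otherwise.
\end{definition}

\subsection{The log double ramification cycle}
We recall the definition from \cite[\S\S2, 5, 9]{HPS19}; see also \cite[\S1.5]{HMPPS25}. Take a sufficiently fine smooth log blowup $Y\to\Mbar_{g,n}$, and let $U\subset Y$ be the domain of $\sigma_{\ul a}$. The refined pullback $\sigma_{\ul a}^![e]$ of the zero section is a class on $\sigma_{\ul a}^{-1}(e)\subset U$. This locus is closed in $Y$, and the pushforward of the class to $Y$ represents $\LogDR_g(\ul a)$.

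Let $\rho\colon\Mbar_{g,n}\to\Mirr_{g,n}$ be the log map lying over the identity.

\begin{corollary}\label{cor:logdr}
We have $\LogDR_g(\ul a)=\rho^*\D_g(\ul a)$.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:closed} and Lemma~\ref{lem:formal}, every sufficiently fine $Y$ is adapted, and $e^*[\Gamma]$ represents $\rho^*\D_g(\ul a)$. The class $\sigma_{\ul a}^![e]$ is the refined intersection product of $\Gamma$ with the zero section in the smooth stack $\J_Y$. This product is symmetric, so its pushforward to $Y$ is $e^*[\Gamma]$.
\end{proof}

\section{The partial log CohFT axioms}\label{sec:cohft}

Consider the $\Q$-vector space with basis $(\mathbf e_a)_{a\in\Z}$ and pairing $\eta(\mathbf e_a,\mathbf e_b)=\delta_{a+b,0}$. The matrix of $\eta$ is its own inverse, and has one non-zero entry in each row and column. Define multilinear maps by
\[
\Omega_{g,n}(\mathbf e_{a_1},\dots,\mathbf e_{a_n})=\LLogDR_g(\ul a).
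\]
The following theorem lists the axioms of \cite[Definition~6.1]{HS23}, evaluated on basis vectors. For a separating gluing map we write $g=g_1+g_2$, $n=n_1+n_2$ and $\ul a=(\ul a',\ul a'')\in\Z^{n_1}\times\Z^{n_2}$.

\begin{theorem}\label{thm:cohft}
The maps $\Omega_{g,n}$ form a partial log CohFT with unit $\mathbf e_0$. That is:
\begin{enumerate}
\item the assignment $\ul a\mapsto\LLogDR_g(\ul a)$ is $S_n$-equivariant;
\item for each separating gluing map,
\[
\gl^*\LLogDR_g(\ul a)=\sum_{b\in\Z}\LLogDR_{g_1}(\ul a',-b)\boxtimes\LLogDR_{g_2}(\ul a'',b),
\]
and the sum has finitely many non-zero terms;
\item $\fgt^*\LLogDR_g(\ul a)=\LLogDR_g(\ul a,0)$;
\item $\LLogDR_0(a,b,0)=\delta_{a+b,0}$.
\end{enumerate}
Here $\gl$ and $\fgt$ may be any log lifts of the classical maps.
\end{theorem}

The classical relabelling, separating gluing and forgetful maps all preserve compact type. They are therefore log maps between the pairs $\Mirr_{g,n}$ and their products, and we first prove the identities there.

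\begin{proposition}\label{prop:irr}
The classes $\D_g(\ul a)$ satisfy \textup{(1)--(4)} with respect to the classical maps.
\end{proposition}
\begin{proof}
If the entries of $\ul a$ do not sum to zero, then every term in (1)--(3) vanishes, and likewise in (4) if $a+b\ne0$. So assume that the sum is zero.

In genus $0$ the Jacobian is trivial, so $\D_0(\ul a)=1$. This gives (4). The relabelling and forgetful maps pull back Jacobians to Jacobians, by (C3). Over smooth curves they pull back $\sigma_{\ul a}$ to the section for the relabelled vector and to $\sigma_{(\ul a,0)}$, respectively. So (1) and (3) follow from Lemma~\ref{lem:formal}(2).

In (2), only the term with $b=a_1+\dots+a_{n_1}$ can be non-zero. Let $\xi$ be the classical gluing map, and let $q',q''$ be the glued markings. Work \'etale locally on $\Mbar_{g,n}$, near a curve obtained by gluing two \emph{smooth} curves. The preimage of the boundary in the universal curve is a sum $C'+C''$ of two Cartier divisors, meeting transversally along the node. This sum is pulled back from the base, so $\Ocal(-C'')$ and $\Ocal(C')$ have the same class in the relative Picard space. Up to line bundles from the base, $\Ocal(\sum_i a_ip_i-bC'')$ therefore restricts to
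\[
\Ocal_{C'}\Big(\sum_{i\le n_1}a_ip_i-bq'\Big)
\qquad\text{and}\qquad
\Ocal_{C''}\Big(\sum_{i>n_1}a_ip_i+bq''\Big).
\]
Both have degree $0$. So $\sigma_{\ul a}$ is defined at our curve, and under (C3) we have an equality of rational sections
\[
\xi^*\sigma_{\ul a}=\big(\pr_1^*\sigma_{(\ul a',-b)},\ \pr_2^*\sigma_{(\ul a'',b)}\big).
\]
Applying Lemma~\ref{lem:formal}(2) to $\xi$, $\pr_1$ and $\pr_2$, together with Lemma~\ref{lem:formal}(3), gives
\begin{align*}
\xi^*\D_g(\ul a)=[\xi^*\sigma_{\ul a}]
&=[\pr_1^*\sigma_{(\ul a',-b)}]\cdot[\pr_2^*\sigma_{(\ul a'',b)}]\\
&=\D_{g_1}(\ul a',-b)\boxtimes\D_{g_2}(\ul a'',b).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cohft}]
Write $\epsilon$ for the maps $\rho\circ\pi\colon\Mptst_{g,n}\to\Mirr_{g,n}$ and for their products. By Corollary~\ref{cor:logdr}, $\LLogDR_g(\ul a)=\epsilon^*\D_g(\ul a)$.

Let $f$ be a classical relabelling, separating gluing or forgetful map, with target $\Mirr_{g,n}$. Let $F$ be any log lift of it to the stacks of log pointed curves. The log maps $\epsilon\circ F$ and $f\circ\epsilon$ have the same underlying map, and this sends smooth curves into the interior of $\Mirr_{g,n}$. By Proposition~\ref{prop:rep} and Lemma~\ref{lem:rigid} they are equal. Hence $F^*\epsilon^*=\epsilon^*f^*$, and applying $\epsilon^*$ to the identities of Proposition~\ref{prop:irr} gives (1)--(4).
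\end{proof}

\begin{remark}
The non-separating gluing map lands in $\Dirr$, so it is not a log map between the pairs $\Mirr$, and the argument says nothing about it. This is where the lengths of the legs matter. The pullback of $\LLogDR_g(\ul a)$ along that map is computed in \cite{Spe25}.
\end{remark}

\end{document}
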